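\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\K}{\mathbf K}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\rest}{{\restriction}}
\newcommand{\step}[2]{\begin{enumerate}\item[$(\ast)_{#1}$] \emph{#2}\end{enumerate}}
\newcommand{\stage}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title[Canonical universal locally finite groups]{Canonical universal locally finite groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

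\begin{abstract}
Let $\mu$ be a singular strong limit cardinal of cofinality $\aleph_0$. Shelah showed that a universal locally finite group of cardinality $\mu$, if one exists, can be chosen canonically, and that the same holds in many other universal classes.

We give a short, self-contained proof. One wreath product supplies the indecomposable groups that are needed, so no colouring theorem is used. The canonical model is then obtained directly, as the union of $\omega$ copies of the given universal one. We also show by an example that one clause of the original statement needs a correction.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and aims}

The main class considered here is $\K_{\lf}$, the class of locally finite groups, and the question in the background is the following.

\begin{problem}
For which uncountable $\mu$ does some locally finite group of cardinality $\mu$ contain a copy of every other one?
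\end{problem}

Grossberg and Shelah \cite{GS} showed that there is no such group when $\mu=\mu^{\aleph_0}$, and that there is one when $\mu$ is a strong limit of cofinality $\aleph_0$ above a compact cardinal. The case $\mu=\beth_\omega$ is raised in \cite{Sh1175}, and we do not settle it. The classical construction of universal models \cite{MV} is unavailable, because $\K_{\lf}$ lacks amalgamation. Nevertheless, Shelah proved that at a singular strong limit of cofinality $\aleph_0$ any universal group yields a canonical one: a universal group determined up to isomorphism by a homogeneity property. This is \cite[Theorem 2.1]{Sh1175}; an earlier version is in \cite{Sh1098}.

His proof has two parts. The first produces enough indecomposable groups. It is taken from \cite{Sh1181}, which continues Corson--Shelah \cite{CS} and codes suitable colourings of pairs into locally finite groups. The second part attaches a family of extensions to each indecomposable model, refines it by transfinite recursion to a pairwise incompatible family, and then interleaves three closure constructions.

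We replace both parts. As $\mu$ is a strong limit, it is harmless to pass from $\lambda<\mu$ to $2^\lambda$. With this room, \S\ref{s1} puts any $\lambda$ elements of a locally finite group inside a locally finite group generated by the Cartesian power $A_5^\lambda$ and one more element. Such a group is indecomposable because $A_5^\lambda$ is. The sharper results of \cite{Sh1181} are neither used nor reproved. In \S\ref{s2} we go straight from a universal model to the canonical one. The pairwise incompatible families then need no construction: they are read off from the orbits of its automorphism group.

The result is Theorem \ref{main}. Its hypothesis is weaker than that of \cite{Sh1175}, and it covers all five equivalent conditions given there. We require a special model to embed all models of cardinality $\mu$, where the printed definition says ``$<\mu$''. The example in \S\ref{s3} shows that the theorem is false with the printed wording. See Remark \ref{compare} for the comparison.

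Several ideas are borrowed. The use of indecomposable models to count embeddings, the notion of a universal amalgamation base, and the reduction to involutions come from \cite{Sh1175,Sh1181}. Claim \ref{KT} is due to Koppelberg and Tits \cite{KT}, and its proof follows the diagonal argument as presented by Cornulier \cite[\S4]{Co}. The group $\Gamma$ in \S\ref{s1} is a variant of the constricted symmetric group \cite[Ch.~6]{KW}. Recovering commutators from one sparsely supported element of a wreath product is the device of Neumann and Neumann \cite{NN}; see \cite[\S5]{BZ} for its use with countable locally finite groups and top group $\mathbb Z$. Steps $(\ast)_1$ and $(\ast)_3$ in \S\ref{s2} have countable counterparts in the work of Krawczyk and Kubi\'s on weak amalgamation \cite{KK}.

\subsection{Definitions}

\begin{context}
1) $\mu>\aleph_0$ is a strong limit cardinal of cofinality $\aleph_0$. \emph{Small} means of cardinality $<\mu$.

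2) $\K$ is a non-empty \emph{universal class} in a small vocabulary. That is, $\K$ is closed under isomorphism, and a structure lies in $\K$ exactly when all its finitely generated substructures do. Thus $\K$ is closed under submodels and unions of chains. Its members are called models, and $\K_\lambda$ consists of those of cardinality $\lambda$.
\end{context}

\begin{definition}\label{base}
1) A model $U\in\K_\mu$ is \emph{universal} if all members of $\K_\mu$ embed in it.

2) Two extensions of $H$ can be \emph{amalgamated over $H$} if both embed over $H$ (that is, fixing $H$ pointwise) in a single model extending $H$.

3) For $H\subseteq N\in\K_\mu$, the pair $(N,H)$ is a \emph{universal amalgamation base}, briefly a \emph{base}, if every extension of $N$ in $\K_\mu$ embeds in $N$ over $H$. Equivalently, for every embedding $e\colon N\to M\in\K_\mu$ there is an embedding $r\colon M\to N$ such that $re$ is the identity on $H$.
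\end{definition}

A base remains a base when $H$ is decreased or $N$ is increased within $\K_\mu$. A base $(N,H)$ is also an \emph{amalgamation pair}: any two extensions of $N$ in $\K_\mu$ can be amalgamated over $H$.

\section{Indecomposability}\label{s1}

A small model can have more than $\mu$ embeddings in a member of $\K_\mu$. Indecomposability prevents this.

\begin{definition}
A model $H$ is \emph{indecomposable} ($\aleph_0$-indecomposable in \cite{Sh1175}) if it is not the union of an increasing $\omega$-chain of proper submodels.
\end{definition}

\begin{claim}\label{count}
Let $H$ be small and indecomposable, and let $N\in\K_\mu$.

1) If $N$ is the union of an increasing chain $\langle N_n:n<\omega\rangle$ of submodels, then every embedding $H\to N$ has its range in some $N_n$.

2) There are at most $\mu$ embeddings $H\to N$.
\end{claim}

\begin{proof}
For (1), take the preimages of the $N_n$. For (2), choose the $N_n$ small and note that $\sum_n|N_n|^{|H|}\le\mu$.
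\end{proof}

We turn to groups, and use two standard facts. A Cartesian power of a finite group is locally finite, since finitely many of its elements are constant on the parts of one finite partition. An extension of a locally finite group by a locally finite group is locally finite, since a subgroup of finite index in a finitely generated group is finitely generated.

\begin{claim}[Koppelberg--Tits]\label{KT}
Every Cartesian power $C=A_5^\lambda$ of the alternating group $A_5$ is indecomposable.
\end{claim}

\begin{proof}
Let $C$ be the increasing union of subgroups $C_n$. For $Y\subseteq\lambda$ let $S_Y$ be the finite group of functions that are constant on $Y$ and equal to $1$ elsewhere, and let $r(Y)$ be the least $n$ with $S_Y\subseteq C_n$. The $S_Y$ generate $C$, so it suffices to show that $r$ is bounded. As $A_5$ is perfect, $S_{Y\cap Z}=[S_Y,S_Z]$. It follows that
\[
r(Y\cap Z),\ r(Y\setminus Z),\ r(Y\cup Z)\ \le\ \max\{r(Y),r(Z)\}.
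\]

Call $Y$ \emph{wild} if $r$ is unbounded on its subsets, and suppose that $\lambda$ is wild. Given a wild $Y$ and $n<\omega$, take $Z\subseteq Y$ with $r(Z)>\max\{n,r(Y)\}$. Then also $r(Y\setminus Z)>n$, and one of $Z$, $Y\setminus Z$ is wild. Setting the other aside and repeating, we get disjoint sets $Z_n$ with $r(Z_n)>n$. Any union of infinitely many of them is wild, so there are disjoint wild sets $Y_n$ for $n<\omega$. Choose $T_n\subseteq Y_n$ with $r(T_n)>\max\{n,r(Y_n)\}$, and let $T=\bigcup_nT_n$. From $T_n=T\cap Y_n$ we get $r(T)>n$ for every $n$, which is absurd.
\end{proof}

\begin{theorem}\label{wreath}
Let $G$ be a locally finite group, $X\subseteq G$ and $\lambda=|X|+\aleph_0$. Then some locally finite group $G'\supseteq G$ has an indecomposable subgroup $H\supseteq X$ with $|H|\le2^\lambda$.
\end{theorem}

\begin{proof}
First we make every element of $G$ a commutator of two elements of order at most $2$. Let $\Gamma$ consist of the permutations of $G\times\{0,1\}$ which, for some finite subgroup $F$ of $G$, map each set $xF\times\{0,1\}$ onto itself. Finitely many of them share one $F$, and so lie in a Cartesian power of $\mathrm{Sym}(F\times\{0,1\})$. Hence $\Gamma$ is a locally finite group. Let permutations act on the right, and identify $g\in G$ with $(x,\ell)\mapsto(xg,\ell)$.

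Now $g=\pi^2$, where $\pi\in\Gamma$ sends $(x,0)$ to $(x,1)$ and $(x,1)$ to $(xg,0)$. Writing each cycle of $\pi$ as a product of two reflections of that cycle gives $\pi=ab$, with $a,b\in\Gamma$ and $a^2=b^2=1$. Thus $g=abab=[a,b]$. So we can fix $a_i\in\Gamma$ for $i<\lambda$, with $a_i^2=1$, such that each member of $X$ is $[a_i,a_j]$ for some $i\ne j$.

Let $C=A_5^\lambda$, and let $x_i\in C$ be $(1\,2\,3)$ in coordinate $i$ and $1$ elsewhere. For $i\ne j$ the element $x_ix_j^{-1}$ determines the ordered pair $(i,j)$. Form the unrestricted wreath product $\Gamma^C\rtimes C$, in which $u^c(x)=u(cx)$ for $u\in\Gamma^C$ and $c,x\in C$. Let $B$ be the normal subgroup of finitely supported functions, and identify $\Gamma$ with the group of functions supported at $1$. Define $f\in\Gamma^C$ by $f(x_i)=a_i$ and $f(x)=1$ for all other $x$. Put
\[
H=\langle C,f\rangle,\qquad G'=BH.
\]
Then $G\subseteq G'$ and $|H|\le2^\lambda$. By Claim \ref{KT}, an increasing $\omega$-chain of subgroups with union $H$ has a term containing both $C$ and $f$. So $H$ is indecomposable.

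For $c\ne d$ the supports of $f^c$ and $f^d$ share at most one point. Indeed, if $cx=x_i$ and $dx=x_j$, then $cd^{-1}=x_ix_j^{-1}$, which determines $i$ and hence $x$. Therefore $[f^c,f^d]\in B$. For $c=x_i$ and $d=x_j$ the only possible common point is $1$, so
\[
[f^{x_i},f^{x_j}]=[a_i,a_j]\qquad(i\ne j).
\]
This gives $X\subseteq H$.

Finally let $V=\langle f^c:c\in C\rangle$, so that $B\trianglelefteq BV\trianglelefteq G'$. The group $B$ is a direct sum of copies of $\Gamma$, the quotient $BV/B$ is generated by commuting elements of order at most $2$, and $G'/BV\cong C$. All three are locally finite, hence so is $G'$.
\end{proof}

The next definition records all that \S\ref{s2} needs.

\begin{definition}\label{nice}
$\K$ is \emph{weakly $\mu$-nice} if:
\begin{enumerate}
\item[(a)] $\K_\mu\ne\emptyset$, and any two models embed in a third (JEP);
\item[(b)] for every $N\in\K_\mu$ and small $X\subseteq N$, some extension of $N$ in $\K_\mu$ has a small indecomposable submodel containing $X$.
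\end{enumerate}
\end{definition}

By (a), every small model has an extension in $\K_\mu$. A \emph{$\mu$-nice} class \cite[Definition 1.3]{Sh1175} is one that satisfies (a) and, for arbitrarily large $\lambda<\mu$, the following: if $X$ in (b) is a submodel of cardinality $\lambda$, then the indecomposable submodel exists and can be taken of cardinality $\lambda$. Every small subset of $N$ lies in such an $X$, so $\mu$-nice classes are weakly $\mu$-nice.

\begin{claim}\label{lfnice}
$\K_{\lf}$ is weakly $\mu$-nice.
\end{claim}

\begin{proof}
Direct sums give (a). For (b), apply Theorem \ref{wreath} to $N$ and $X$, and take the extension $\langle N,H\rangle$.
\end{proof}

\section{Universality}\label{s2}

Without amalgamation, one cannot expect any two embeddings of a small model to differ by an automorphism. The homogeneity of \cite[Definition 2.2]{Sh1175} concerns only those that become equal in some amalgam.

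\begin{definition}\label{special}
Let $G\in\K_\mu$.

1) $\cF_G$ is the set of embeddings in $G$ of small indecomposable models whose universe is an ordinal. There are at most $\mu$ such models, so $|\cF_G|\le\mu$ by Claim \ref{count}.

2) For $f_1,f_2\in\cF_G$ defined on the same model, $f_1\,\cE_G\,f_2$ means that $g_1f_1=g_2f_2$ for some $M\in\K_\mu$ and embeddings $g_1,g_2\colon G\to M$.

3) $G$ is \emph{indecomposably homogeneous} if it is the union of an increasing chain $\langle M_n:n<\omega\rangle$ of submodels with the following property. Whenever $f_1\,\cE_G\,f_2$ and $A$ is a small subset of some $M_n$, there are $f_1'\supseteq f_1$ and $f_2'\supseteq f_2$ with $f_1'\,\cE_G\,f_2'$ and $A\subseteq\Rang f_1'\cap\Rang f_2'$.

4) $G$ is \emph{$\mu$-special} if it is universal and indecomposably homogeneous.
\end{definition}

\begin{theorem}\label{main}
Let $\K$ be weakly $\mu$-nice, for instance $\K_{\lf}$ or any $\mu$-nice class. Then the following are equivalent.
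\begin{enumerate}
\item[$(A)$] $\K_\mu$ has a universal member.
\item[$(B)$] For each small indecomposable $H$ there are $\alpha_*\le\mu$ and models $G_\alpha$, for $\alpha<\alpha_*$, such that:
\begin{enumerate}
\item[(a)] $H\subseteq G_\alpha\in\K_\mu$;
\item[(b)] every extension of $H$ in $\K_\mu$ embeds over $H$ in some $G_\alpha$.
\end{enumerate}
\item[$(B)^+$] As in $(B)$, and moreover:
\begin{enumerate}
\item[(c)] for $\alpha\ne\beta$, the models $G_\alpha,G_\beta$ cannot be amalgamated over $H$;
\item[(d)] each $(G_\alpha,H)$ is a base, hence an amalgamation pair.
\end{enumerate}
\item[$(C)$] There is a $\mu$-special $G$ for which $\cE_G$ is an equivalence relation with at most $\mu$ classes.
\item[$(C)^+$] $(C)$ holds, and any two $\mu$-special models are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(C)^+\Rightarrow(C)\Rightarrow(A)$ and $(B)^+\Rightarrow(B)$. Three implications remain.

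\stage{$(B)\Rightarrow(A)$}
By \ref{nice} there is a small indecomposable $H$. By JEP each member of $\K_\mu$ embeds in an extension of $H$ in $\K_\mu$, hence in some $G_\alpha$. Using JEP and unions of chains, embed all the $G_\alpha$ in one member of $\K_\mu$. It is universal.

\stage{$(A)\Rightarrow(C)^+$}
Fix a universal $U\in\K_\mu$.

\step1{If $H\subseteq N\in\K_\mu$ and $H$ is small and indecomposable, then $(N',H)$ is a base for some copy $N'\supseteq N$ of $U$.}

By Claim \ref{count} we can list the embeddings $H\to U$ as $\langle f_\alpha:\alpha<\mu\rangle$, allowing repetitions. Define a continuous chain $\langle N_\alpha:\alpha\le\mu\rangle$ in $\K_\mu$ with $N_0=N$. If $N_\alpha$ has an extension $M\in\K_\mu$ such that no embedding $M\to U$ extends $f_\alpha$, let $N_{\alpha+1}$ be one. Otherwise let $N_{\alpha+1}=N_\alpha$.

By universality there are $N'\supseteq N_\mu$ and an isomorphism $e\colon N'\to U$. Let $e\rest H=f_\alpha$. Since $f_\alpha$ extends to $N_{\alpha+1}$, the second case occurred at stage $\alpha$. So every extension $M\in\K_\mu$ of $N'$ has an embedding $g\colon M\to U$ extending $f_\alpha$, and $e^{-1}g$ embeds $M$ in $N'$ over $H$. This proves $(\ast)_1$.

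\medskip
Call $G\in\K_\mu$ \emph{canonical} if it is the union of an increasing chain $\langle H_n:n<\omega\rangle$ of small indecomposable submodels such that each $(G,H_n)$ is a base. Then, by Claim \ref{count}, $(G,H)$ is a base for every small indecomposable $H\subseteq G$. Also $G$ is universal: by JEP any member of $\K_\mu$ embeds in an extension of $G$ in $\K_\mu$, and this extension embeds in $G$.

\step2{There is a canonical model.}

Start with any $N_0\in\K_\mu$. Given $N_n$, write it as an increasing union of small sets $X_{n,k}$ for $k<\omega$. By \ref{nice}(b) and $(\ast)_1$, there is a base $(N_{n+1},H_n)$ such that $N_n\subseteq N_{n+1}$ and $H_n$ is a small indecomposable model containing $X_{0,n},\dots,X_{n,n}$ and all earlier $H_m$. Then $\bigcup_nN_n=\bigcup_nH_n$ is canonical.

\step3{If $G,G'$ are canonical, $e\colon G\to G'$ is an embedding, and $H\subseteq G$ is small and indecomposable, then some isomorphism of $G$ onto $G'$ agrees with $e$ on $H$.}

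Let $L_n$ be $G$ for even $n$ and $G'$ for odd $n$, and let $e_0=e$. Given $e_n\colon L_n\to L_{n+1}$, take a term $D_n$, of index at least $n$, in the chain witnessing that $L_n$ is canonical. By Claim \ref{count} we may demand that $D_n$ contain $H$ if $n=0$, and $e_{n-1}(D_{n-1})$ if $n>0$. As $(L_n,D_n)$ is a base, there is an embedding $e_{n+1}\colon L_{n+1}\to L_n=L_{n+2}$ with $e_{n+1}e_n$ the identity on $D_n$.

For $x\in D_n$ we have $e_n(x)\in D_{n+1}$, and therefore
\[
x=e_{n+1}e_n(x)\in D_{n+2},\qquad e_{n+2}(x)=e_{n+2}e_{n+1}(e_n(x))=e_n(x).
\]
So the maps $e_n\rest D_n$ increase along the even $n$, and also along the odd $n$. The two unions are mutually inverse embeddings $G\to G'$ and $G'\to G$, and the first extends $e\rest H$.

\step4{Let $G$ be canonical. Then $f_1\,\cE_G\,f_2$ holds exactly when $\sigma f_1=f_2$ for some automorphism $\sigma$ of $G$. Moreover, $G$ is $\mu$-special.}

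If $\sigma f_1=f_2$, take $g_1=\sigma$ and $g_2=\id$. Conversely, let $g_1f_1=g_2f_2$ with $g_1,g_2\colon G\to M$. As $(G,\Rang f_2)$ is a base, some embedding $r\colon M\to G$ has $rg_2f_2=f_2$. Then $(rg_1)f_1=f_2$, and $(\ast)_3$ replaces $rg_1$ by an automorphism $\sigma$.

The chain $\langle H_n:n<\omega\rangle$ witnesses homogeneity. Indeed, given $\sigma f_1=f_2$ and $A\subseteq H_n$, Claim \ref{count} provides $H_m$ containing $\Rang f_1$, $H_n$ and $\sigma^{-1}(H_n)$. Extend $f_1$ to $f_1'\in\cF_G$ with range $H_m$, and put $f_2'=\sigma f_1'$.

\step5{Every $\mu$-special $G$ is canonical.}

With $M_n$ as in \ref{special}(3), choose small sets $A_n\subseteq M_n$ with union $G$. Starting from any $f_1\,\cE_G\,f_2$, apply homogeneity to $A_0,A_1,\dots$ in turn. The unions of the resulting maps are two isomorphisms of one model onto $G$, so $\sigma f_1=f_2$ for some automorphism $\sigma$. Since $G$ is universal, $\cF_G\ne\emptyset$, so we can run this construction with some $f_1=f_2$. The ranges of the extensions of $f_1$ then form a chain of small indecomposable models $H_n$ with union $G$.

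Now let $G\subseteq N\in\K_\mu$. Take an embedding $e\colon N\to G$, and $f\in\cF_G$ with range $H_n$. The maps $g_1=e\rest G$ and $g_2=\id$ show that $f\,\cE_G\,ef$. So $\sigma f=ef$ for an automorphism $\sigma$, and $\sigma^{-1}e$ embeds $N$ in $G$ over $H_n$. This proves $(\ast)_5$.

\medskip
Since $|\cF_G|\le\mu$, clause $(C)$ follows from $(\ast)_2$ and $(\ast)_4$. Any two $\mu$-special models are canonical by $(\ast)_5$, and one embeds in the other, so they are isomorphic by $(\ast)_3$.

\stage{$(A)\Rightarrow(B)^+$}
Let $G$ be canonical. We may assume that the universe of $H$ is an ordinal. Choose representatives $f_\alpha$, for $\alpha<\alpha_*\le\mu$, of the orbits of $\operatorname{Aut}(G)$ on the embeddings $H\to G$. Let $G_\alpha$ be a copy of $G$ in which $f_\alpha$ becomes the inclusion of $H$. Then (a) and (d) hold. Any extension of $H$ in $\K_\mu$ embeds in $G$, and after composing with an automorphism the embedding extends some $f_\alpha$. This is (b). An amalgam of $G_\alpha$ and $G_\beta$ over $H$ can be taken of cardinality $\mu$, and then shows that $f_\alpha\,\cE_G\,f_\beta$. By $(\ast)_4$ this forces $\alpha=\beta$, which is (c).
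\end{proof}

\begin{conclusion}
If some locally finite group of cardinality $\mu$ is universal, then up to isomorphism exactly one is both universal and indecomposably homogeneous.
\end{conclusion}

\begin{remark}\label{compare}
1) In \cite[2.1(2) and 2.2(E)]{Sh1175} a special model is only asked to embed all small models. Ours do so, and thus the existence assertion holds as printed. With that wording, however, $(C)$ implies neither $(A)$ nor uniqueness, by Claim \ref{example}. The proof in \cite{Sh1175} in effect works with the notion used here: it treats $(C)\Rightarrow(A)$ as immediate, and it proves uniqueness only for models which are canonical in the sense above. Neither that proof nor this one decides whether the two wordings agree when $(A)$ holds.

2) As printed, the definition of an amalgamation pair $(N,H)$ in \cite[0.8(1)]{Sh1175} asks that $N$ amalgamate with arbitrary extensions of $H$. This contradicts $(B)^+$(c) as soon as $\alpha_*>1$. We have used extensions of $N$, so that being a base is the stronger property, as $(B)^+$(d) there presupposes.

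3) The paper \cite{Sh1175} also comments on abstract elementary classes with L\"owenheim--Skolem number $<\mu$. The proof of Theorem \ref{main} applies to them, using strong submodels and strong embeddings, provided indecomposability refers to chains of arbitrary substructures. The counting step, here as there, intersects two submodels and so uses this reading.
\end{remark}

\section{An example in $\beth_\omega$}\label{s3}

This section only justifies Remark \ref{compare}(1). Nothing above depends on it.

\begin{claim}\label{example}
For $\mu=\beth_\omega$ there is a $\mu$-nice universal class $\K$ such that:
\begin{enumerate}
\item[(a)] $\K_\mu$ has no universal member;
\item[(b)] there are two non-isomorphic models $G\in\K_\mu$, each of which embeds all small models, is indecomposably homogeneous, and has $\cE_G$ equal to the identity relation on $\cF_G$.
\end{enumerate}
\end{claim}

\begin{proof}
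Let $T$ be the disjoint union of the levels $T_0=\omega$ and $T_{n+1}=\mathcal P(T_n)$, so $|T|=\mu$. Give it a predicate for each level, a predicate naming each element of $T_0$, and the membership relation between consecutive levels. A \emph{block} is a structure in this vocabulary such that:
\begin{itemize}
\item the levels partition it, and membership holds only from a level to the next;
\item each element of level $0$ has exactly one name, different elements have different names, and no other element has a name;
\item distinct elements of the same positive level have different sets of members.
\end{itemize}
Induction on levels shows that every block embeds in $T$, that every embedding of $T$ in a block is onto, and that $T$ is rigid.

Add to the vocabulary a relation $\sim$, a unary predicate $Q$, unary functions $F_n$ for $n<\omega$, and a binary function $d$. A structure belongs to $\K$ if $\sim$ is an equivalence relation whose classes are blocks, membership holds only within classes, and $d(x,y)$ is a member of exactly one of $x,y$ whenever these are distinct elements of the same class and the same positive level. Thanks to $d$, this is a universal class. When we enlarge a model below, any function value that is neither specified nor constrained is taken to be the first argument.

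\stage{$\K$ is $\mu$-nice}
Disjoint unions give \ref{nice}(a). Let $M\subseteq N$ be models with $|M|\le\lambda=\lambda^{\aleph_0}<\mu$. For each sequence $\langle a_n:n<\omega\rangle$ in $M$, add to both $M$ and $N$ a new point $b$, alone in its class, with $F_n(b)=a_n$ for all $n$. Repeat this $\omega_1$ times. The resulting extension of $M$ has cardinality at most $\lambda$. Each of its countable subsets lies in a submodel generated by one element, so it is indecomposable.

\stage{Clause (a)}
Each $Q\subseteq T$ gives a model with the single class $T$. An embedding of this model in $N\in\K_\mu$ maps it onto a class of $N$, and that class determines $Q$. There are $2^\mu$ sets $Q$, but $N$ has at most $\mu$ classes.

\stage{Clause (b)}
Build a chain of small indecomposable models $G_n$, starting from any one. Given $G_n$, identify each class with a subset of $T$ and enlarge it by $T_0\cup\dots\cup T_n$. Then add, by disjoint union, one copy of each model of cardinality at most $\beth_n$. Let $G_{n+1}$ be a small indecomposable extension of the result. The union $G$ embeds all small models, and each of its classes is a copy of $T$.

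Each class meets at most one of the added copies, and does so in a small set. Changing $Q$ outside these copies preserves all the properties just listed, and leaves $2^\mu$ choices of $Q$ on each class. So we can make distinct classes carry distinct subsets $Q$ of $T$. Doing this a second time, avoiding the subsets already used, gives a non-isomorphic model.

Let $G$ be either of the two models, let $g_1,g_2\colon G\to M$ be embeddings, and suppose $g_1(x)=g_2(y)$. The classes of $x$ and $y$ are mapped onto the same class of $M$. Hence they carry the same $Q$, so they coincide, and the rigidity of $T$ gives $x=y$. Thus $\cE_G$ is the identity relation. By Claim \ref{count}, each $f\in\cF_G$ extends to a member of $\cF_G$ with range $G_m$, for every large enough $m$. So $\langle G_n:n<\omega\rangle$ witnesses homogeneity.
\end{proof}

\end{document}
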